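\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{mthm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{biglem}{Lemma}
\renewcommand{\thebiglem}{\Alph{biglem}}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\te}{\theta}
\newcommand{\va}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\EE}{\mathcal{E}}

\begin{document}

\title[Jacobi heat kernel]{A short proof of sharp bounds for the Jacobi heat kernel, with explicit constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the sharp two-sided bounds for the Jacobi heat kernel, for all parameters $\al,\be>-1$ at once, by comparison with one explicit function. The argument rests on a single differential identity. It uses no product formula and no earlier heat kernel estimate. For $\al,\be\ge-1/2$ the same identity gives multiplicative constants that improve those of Nowak, Plewa and Szarek, with no arithmetic distinctions on $\al+\be$.
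\end{abstract}

\maketitle

\section{Introduction}

Fix $\al,\be>-1$. Let $P_n^{\al,\be}$ be the Jacobi polynomials, and let $h_n^{\al,\be}$ be their squared norms with respect to $\dd\varrho(x)=(1-x)^\al(1+x)^\be\,\dd x$ on $[-1,1]$. The \emph{Jacobi heat kernel} is
$$
G_t^{\al,\be}(x,y)=\sum_{n=0}^\infty e^{-tn(n+\al+\be+1)}\,\frac{P_n^{\al,\be}(x)P_n^{\al,\be}(y)}{h_n^{\al,\be}},\qquad x,y\in[-1,1],\quad t>0.
$$
Throughout the paper $\vee$ stands for the maximum, and
$$
a=\al+\tfrac12,\qquad b=\be+\tfrac12,\qquad s=a+b=\al+\be+1,\qquad \nu=s+\tfrac12.
$$
Put $\DD_\al=\Gamma(a+1)^{1/a}$, extended by continuity to $a=0$. For $\te,\va\in[0,\pi]$ and $\kappa,t>0$ let
$$
\Xi_\kappa(t;\te,\va)=\big[\DD_\al t\vee\kappa\te\va\big]^{-a}\big[\DD_\be t\vee\kappa(\pi-\te)(\pi-\va)\big]^{-b}\,\frac1{\sqrt t}\exp\Big(-\frac{(\te-\va)^2}{4t}\Big).
$$
Our purpose is to give a short proof of the following result, which is the main theorem of Nowak, Plewa and Szarek \cite{NPS}.

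\begin{mthm}[{\cite[Thm.\,2]{NPS}}]\label{thm:main}
For $\al,\be>-1$ and $T>0$ there are constants $c,C>0$, depending only on $\al,\be,T$, such that
\begin{equation}\label{main}
c\,\Xi_{1/2}(t;\te,\va)\le G_t^{\al,\be}(\cos\te,\cos\va)\le C\,\Xi_{2/\pi^2}(t;\te,\va)
\end{equation}
for $\te,\va\in[0,\pi]$ and $0<t\le T$. When $\al,\be\ge-1/2$, the values in the table are admissible. The value of $c$ refers to $T=T_1$, and in case {\rm(i)} to every $T>0$.
$$
\renewcommand{\arraystretch}{1.5}
\begin{array}{l|c|cc|cc}
 & 1/c & T_1 & C\text{ for }T_1 & T_2 & C\text{ for }T_2\\ \hline
\text{\rm(i) } s\in\{0,1,\dots\} & 11(\frac{18}5)^s & \frac2{s+1/2} & \frac{11}3(\frac{17}5)^s & \frac1{(s+1/2)^2} & 16(\frac85)^s\\
\text{\rm(ii) } s\in\{\frac12,\frac32,\dots\} & 14\cdot31^s & \frac4{s+1/4} & 11\cdot23^s & \frac1{(s+1/4)^2} & 45\cdot5^s\\
\text{\rm(iii) } s>\frac12,\ 2s\notin\mathbb Z & 318\cdot31^s & \frac4{s+3/4} & 28\cdot23^s & \frac1{(s+3/4)^2} & 124\cdot5^s\\
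\text{\rm(iv) } 0<s<\frac12 & 8\cdot10^6 & \frac{16}{11} & 20107 & \frac{16}{121} & 1189
\end{array}
$$
\end{mthm}

\subsubsection*{\textbf{\emph{Historical background}}}
Gaussian bounds with non-matching constants in the exponent were found by Coulhon, Kerkyacharian and Petrushev \cite{CKP} and, for $\al,\be\ge-1/2$, by Nowak and Sj\"ogren \cite{NoSj}. The estimate \eqref{main} with unspecified constants is due to Nowak, Sj\"ogren and Szarek \cite{NSS,NSS2,NSS3}. Their proof, and its quantitative form in \cite{NPS}, starts from iterated derivatives of a theta function, which give the heat kernels of odd-dimensional spheres. It reaches the other parameters in several stages, using the Dijksma--Koornwinder product formula \cite{DK} and, below $-1/2$, its analytic continuation. Hanrahan \cite{Ha} has recently carried this method further on balls and simplices.

We use sub- and supersolutions instead, a classical technique for heat kernels; see Cheeger and Yau \cite{ChY}. The Bessel heat kernel was used as a model for the Wright--Fisher (Jacobi) diffusion near an endpoint by Chen and Stroock \cite{CS} and by Epstein and Mazzeo \cite{EM}. The work closest to ours in method is that of Plewa \cite{Pl} on the \emph{non-compact} Jacobi heat kernel, where an earlier use of the minimum principle by Graczyk and Sawyer is also discussed. For small times, Plewa compares that kernel with a weighted Bessel heat kernel times $e^{\pm Ct}$, and takes the boundary values from a known estimate at the origin. In the compact case there are two singular endpoints. They interact when $\te$ and $\va$ lie near opposite ends of $[0,\pi]$, and the comparison function has to account for both.

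\subsubsection*{\textbf{\emph{Description of present results}}}
Our comparison function is a Gaussian multiplied by one Bessel-type factor for each endpoint. Two choices make it work. First, the usual Bessel argument $\te\va/(2t)$ is replaced by one proportional to $\va\sin(\te/2)$, so that the Neumann condition holds exactly at both ends. This is what lets us treat parameters below $-1/2$ with no extra effort. Second, $1/(2t)$ is replaced by $k/(e^{2kt}-1)$, as in Mehler's formula. This changes the function by a bounded factor for bounded times, but it absorbs the unbounded part of the error in the heat equation.

The table in Theorem \ref{thm:main} will follow from a stronger statement.

\begin{mthm}\label{thm:expl}
Let $\al,\be\ge-1/2$ and $T>0$. Then \eqref{main} holds with $c=1/(2\sqrt\pi\,3^s)$ and with $C$ equal to either of the numbers
$$
C'=\frac52\Big(\frac65\Big)^s\exp\Big[\frac12\Big(s+\frac14\Big)\big((\nu T)\vee2\big)\Big],\qquad
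C''=\frac85\Big(1+\frac{\pi s}2\Big)\Big(\frac65\Big)^se^{\nu^2T/2}.
$$
\end{mthm}

The further results of \cite{NPS}, on large time convergence and on symmetric spaces, are not considered here.

\subsubsection*{\textbf{\emph{Structure of the paper}}}
Section \ref{sec:prel} collects classical facts and one trigonometric inequality. Section \ref{sec:proof} proves \eqref{main} for all $\al,\be>-1$, in Steps A--C. Section \ref{sec:const} proves Theorem \ref{thm:expl} in Steps D and E, and deduces the table.

\section{Technical preliminaries}\label{sec:prel}

\subsection{General notation}
We write $\si_\te=\sin(\te/2)$ and $\bar\te=\pi-\te$, so that $\si_{\bar\te}=\cos(\te/2)$. We also write $d=\te-\va$ and $X_+=X\vee0$. The relation $X\simeq Y$ means that $X/Y$ lies between two positive constants depending only on $\al,\be,T$. We abbreviate $G_t^{\al,\be}(\cos\te,\cos\va)$ to $G_t(\te,\va)$. Both sides of the bounds in \eqref{main} are continuous in $\te,\va$, so it is enough to prove them for $\te,\va\in(0,\pi)$.

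\subsection{Facts related to the Jacobi heat kernel}
Under the substitution $x=\cos\te$, the measure $\dd\varrho$ and the operator $(1-x^2)\partial_x^2+[\be-\al-(\al+\be+2)x]\partial_x$ become $m(\te)\,\dd\te$ and $L$, where
$$
m(\te)=(2\si_\te^2)^a(2\si_{\bar\te}^2)^b,\qquad
L=\frac1m\,\partial_\te\, m\,\partial_\te=\partial_\te^2+\Big(a\cot\frac\te2-b\tan\frac\te2\Big)\partial_\te .
$$
Jacobi polynomials and their derivatives grow at most polynomially in $n$ \cite[Sec.\,7.32]{Sz}. Hence $G_t(\te,\va)$ is smooth, symmetric in $\te,\va$, solves $\partial_tG=LG$, and satisfies $\partial_\te G=0$ at $\te=0,\pi$. For $\al,\be\ge-1/2$ we have $|P_n^{\al,\be}|\le\binom{n+\al\vee\be}{n}$ \cite[Thm.\,7.32.1]{Sz}, and $1/h_n^{\al,\be}=O(n)$ locally uniformly in $\al,\be$. So in this range $G_t$ is also continuous in $(\al,\be)$.

The kernel is non-negative \cite{KM}.\footnote{Here is the reason. A solution with polynomial initial data stays polynomial in $x$. The operator above, applied to a polynomial, is non-negative at any minimum point in $[-1,1]$; at the endpoints this uses $\al,\be>-1$. So the minimum of the solution does not decrease in time.} It has integral $1$, so the associated operators are contractions on $C[0,\pi]$. They converge to the identity on polynomials in $\cos\te$. Therefore, for every $F\in C[0,\pi]$,
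\begin{equation}\label{feller}
\int_0^\pi G_\varepsilon(\cdot,\te)F(\te)\,m(\te)\,\dd\te\longrightarrow F\quad\text{uniformly as }\varepsilon\to0^+.
\end{equation}

\subsection{Facts related to the Bessel function $I_\al$}
A \emph{profile of order $a$} is a function $\Phi(z)=z^af(z)$ such that $f$ is smooth and positive on $[0,\infty)$, $f'(0)=-f(0)$, and $\Phi(z)\to1$ as $z\to\infty$. With a profile we associate
\begin{equation}\label{PE}
P(z)=\frac{z\Phi'(z)}{\Phi(z)},\qquad \EE(z)=zP'+P^2-P+2zP-a(a-1).
\end{equation}
The main example is the \emph{Bessel profile}
$$
\Phi_a(z)=\sqrt{2\pi z}\,e^{-z}I_\al(z).
$$
The facts about $I_\al$ used below are formulas 10.25.1, 10.25.2, 10.29.4, 10.32.2 and 10.40.1 of \cite{DLMF}.

\begin{lem}\label{lem:bes}
For $a>-1/2$, the function $\Phi_a$ is a profile of order $a$, its $\EE$ vanishes identically, and $(1+z)P(z)$ is bounded. If $a>0$, then moreover
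\begin{gather}
P^2+2zP\le a^2,\label{amos}\\
\Phi_a(z)\le2,\qquad \Phi_a(z)\le2\gamma_a\Big(\frac z{2\DD_\al}\Big)^a,\qquad\text{where }\ \gamma_a=\frac{\sqrt\pi\,\Gamma(a+1)}{\Gamma(a+1/2)}.\label{Phib}
\end{gather}
\end{lem}

\begin{proof}
The function $F(z)=z^{-\al}I_\al(z)$ is even, entire and positive on $\mathbb R$, and $F''+2aF'/z=F$. For $\Phi_a=\sqrt{2\pi}\,z^ae^{-z}F$ this equation reads $\Phi_a''+2\Phi_a'=a(a-1)\Phi_a/z^2$, which means $\EE=0$. Further,
$$
P=a-z+z\frac{F'}F=a-z+z\frac{I_{\al+1}}{I_\al}.
$$
The expansion $\Phi_a(z)=1-a(a-1)/(2z)+O(z^{-2})$, used for $a$ and $a+1$, gives $\Phi_a\to1$ and $P=O(1/z)$. This proves the first sentence.

Let $a>0$. By Poisson's integral, $F$ is a positive multiple of $\int_{-1}^1e^{zv}(1-v^2)^{a-1}\dd v$. Thus $F'^2\le FF''$ by the Cauchy--Schwarz inequality, and
$$
(P+z)^2=a^2+z^2\Big(\frac{2aF'}{zF}+\frac{F'^2}{F^2}\Big)\le a^2+z^2.
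$$
This is \eqref{amos}, a known bound for $I_{\al+1}/I_\al$; cf.\ Amos \cite{Am}.

With its constant, Poisson's integral reads
$$
\Phi_a(z)=\frac{z^a}{\Gamma(a)}\int_0^2e^{-zu}\big[u(1-u/2)\big]^{a-1}\dd u.
$$
Replacing $e^{-zu}$ by $1$ gives the second bound in \eqref{Phib}. If $a\ge1$, dropping $1-u/2$ gives $\Phi_a\le1$. If $a<1$, then
$$
\big[u(1-u/2)\big]^{a-1}=\Big(\frac1u+\frac1{2-u}\Big)^{1-a}\le u^{a-1}+(2-u)^{a-1}.
$$
The first term on the right contributes at most $1$ to $\Phi_a$. The second contributes no more than the first, since $e^{-zu}$ and $u^{a-1}$ both decrease. So $\Phi_a\le2$.
\end{proof}

For $a>0$ we shall also use Watson's inequality \cite{Wa}, $\gamma_a^2\le1+\pi a$.\footnote{By Gauss' evaluation of ${}_2F_1(-\frac12,-\frac12;a;1)$, one has $\gamma_a^2/\pi-a=\sum_{n\ge1}(-\frac12)_n^2/[n!\,(a+1)_{n-1}]$. The right side decreases in $a$, and the left side tends to $1/\pi$ as $a\to0$.} Since $y\le e^{y-1}$ and $\pi e^{1/\pi-1}<1.59$, it gives
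\begin{equation}\label{wat}
\gamma_a^2\le1+\pi a\le\tfrac85e^a.
\end{equation}

\subsection{Estimates related to the function $r(\te,\va)$}
Define
$$
r(\te,\va)=2-\te\cot\frac\te2+\va\Big(1-\cos\frac\te2\Big)\cot\frac\te2 .
$$

\begin{lem}\label{lem:r}
For $\te,\va\in(0,\pi)$ one has $0\le r(\te,\va)\le\va\si_\te+d^2/4$.
\end{lem}

\begin{proof}
The lower bound holds because $\te\cot(\te/2)\le2$. Let $\tau=\tan(\te/4)\in(0,1)$. Then $\cot\frac\te2=1/\si_\te-\tau$ and $(1-\cos\frac\te2)\cot\frac\te2=\si_\te-\tau$, so
$$
r=\va\si_\te+d\tau-(\te/\si_\te-2).
$$
As $d\tau-\tau^2\le d^2/4$, it suffices to show that $\te/\si_\te\ge2+\tau^2$. Since $\si_\te=2\tau/(1+\tau^2)$, this is equivalent to
$$
\arctan\tau-\frac\tau2-\frac{\tau}{2(1+\tau^2)}\ge0.
$$
The left side vanishes at $0$ and has derivative $\tau^2(1-\tau^2)/[2(1+\tau^2)^2]\ge0$.
\end{proof}

\section{The proof for all parameters}\label{sec:proof}

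For $k\in\mathbb R$ let
$$
\la=\la(t)=\frac k{e^{2kt}-1}=\frac k2(\coth kt-1)>0,
$$
with $\la=1/(2t)$ when $k=0$. Then
\begin{equation}\label{lam}
\la'=-2\la(\la+k),\qquad -\frac k2\le\la-\frac1{2t}\le|k|,\qquad 2t\la=\frac{kt}{\sinh kt}\,e^{-kt}\le e^{-kt},
\end{equation}
where the middle relation comes from $1\le y\coth y\le1+|y|$.

Fix $\va\in(0,\pi)$, and let $\Phi$ and $\Psi$ be profiles of orders $a$ and $b$. The comparison function is
\begin{equation}\label{U}
U(t,\te)=\sqrt{\frac\la{2\pi}}\;e^{-\la d^2/2}\,\frac{\Phi(z)}{(2\si_\te\si_\va)^a}\,\frac{\Psi(w)}{(2\si_{\bar\te}\si_{\bar\va})^b},
\qquad z=2\la\va\si_\te,\quad w=2\la\bar\va\si_{\bar\te}.
\end{equation}

\subsection{Step A: comparison with the heat kernel}

\begin{biglem}\label{lem:A}
Let $\mu\in\mathbb R$. If $(L-\partial_t)U\le\mu U$ for all $t>0$ and $\te\in(0,\pi)$, then $G_t(\te,\va)\le e^{\mu t}U(t,\te)$. The same holds with both inequalities reversed.
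\end{biglem}

\begin{proof}
Write $\Phi=z^af(z)$ and $\Psi=w^bg(w)$. Up to a factor independent of $\te$, the function $U$ equals $e^{-\la d^2/2}f(z)g(w)$. So it is smooth and positive on $(0,\infty)\times[0,\pi]$. At $\te=0$ we have $z=0$, $\partial_\te z=\la\va$ and $\partial_\te w=0$, whence
$$
\partial_\te\log U=\la\va+\la\va\,\frac{f'(0)}{f(0)}=0.
$$
Symmetrically, $\partial_\te U=0$ at $\te=\pi$. In particular, $LU$ is bounded in $\te$.

Fix $t_0>0$ and $\te_0$, and for $0<t<t_0$ put
$$
N(t)=e^{\mu t}\int_0^\pi G_{t_0-t}(\te_0,\te)\,U(t,\te)\,m(\te)\,\dd\te .
$$
Differentiate in $t$ and move $L$ from $G$ to $U$. The boundary terms are $O(\te^{2a+1})$ and $O(\bar\te^{2b+1})$, and they vanish because $a,b>-1/2$. Thus
$$
N'(t)=e^{\mu t}\int_0^\pi G_{t_0-t}(\te_0,\te)\,\big[\mu U-(L-\partial_t)U\big]\,m(\te)\,\dd\te .
$$
Since $G\ge0$, the function $N$ is non-decreasing under the first hypothesis and non-increasing under the reversed one.

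By \eqref{feller}, $N(t)\to e^{\mu t_0}U(t_0,\te_0)$ as $t\to t_0$. As $t\to0$ we have $\la\to\infty$, and
$$
Um=\sqrt{\frac\la{2\pi}}\,e^{-\la d^2/2}\cdot\Phi(z)\Psi(w)\Big(\frac{\si_\te}{\si_\va}\Big)^a\Big(\frac{\si_{\bar\te}}{\si_{\bar\va}}\Big)^b.
$$
The part after the dot tends to $1$ as $(\la,\te)\to(\infty,\va)$. Outside any neighbourhood of $\va$, the function $U$ tends to $0$ uniformly, because $f$ and $g$ grow at most polynomially. Hence $Um\,\dd\te$ converges weakly to the unit mass at $\va$, and $N(t)\to G_{t_0}(\te_0,\va)$. Comparing the two limits proves the lemma.
\end{proof}

\subsection{Step B: the differential identity}
Let $P=P(z)$ and $\EE_\Phi=\EE_\Phi(z)$ be the functions \eqref{PE} for $\Phi$, and let $Q=Q(w)$ and $\EE_\Psi=\EE_\Psi(w)$ be those for $\Psi$. Write $r=r(\te,\va)$ and $\bar r=r(\bar\te,\bar\va)$. Lemma \ref{lem:r} says that
\begin{equation}\label{rb}
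0\le\la r\le\frac z2+\frac{\la d^2}4,\qquad 0\le\la\bar r\le\frac w2+\frac{\la d^2}4 .
\end{equation}

\begin{biglem}\label{lem:B}
For $t>0$ and $\te\in(0,\pi)$,
\begin{equation}\label{id}
\begin{split}
\frac{(L-\partial_t)U}U={}&\la Pr+\la Q\bar r-k\la d^2+k(1+2P+2Q)\\
&+\frac{s-P-Q}4+\frac{ab-PQ}2+\frac{\EE_\Phi}4\cot^2\frac\te2+\frac{\EE_\Psi}4\tan^2\frac\te2 .
\end{split}
\end{equation}
\end{biglem}

\begin{proof}
Let $u=\log U$, $\xi=\cot(\te/2)$ and $\eta=\tan(\te/2)$. Then $\xi\eta=1$ and
$$
z_\te=\frac{z\xi}2,\qquad w_\te=-\frac{w\eta}2,\qquad \xi_\te=-\frac{1+\xi^2}2,\qquad \eta_\te=\frac{1+\eta^2}2 .
$$
Hence $u_\te=-\la d+\frac12(P-a)\xi-\frac12(Q-b)\eta$. Using also \eqref{lam}, we get
\begin{align*}
u_{\te\te}&=-\la+\frac{zP'-P+a}4\,\xi^2+\frac{wQ'-Q+b}4\,\eta^2+\frac{s-P-Q}4,\\
u_\te(u_\te+a\xi-b\eta)&=\la^2d^2-\la d(P\xi-Q\eta)+\frac{P^2-a^2}4\,\xi^2+\frac{Q^2-b^2}4\,\eta^2+\frac{ab-PQ}2,\\
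-u_t&=(\la+k)(1+2P+2Q-\la d^2).
\end{align*}
The left side of \eqref{id} is the sum of these three lines. In the sum, $\la$ and $\la^2d^2$ cancel. The coefficient of $\xi^2/4$ is $\EE_\Phi-2zP$, and that of $\eta^2/4$ is $\EE_\Psi-2wQ$. Finally,
$$
2\la P-\la dP\xi-\tfrac12zP\xi^2=\la P\Big(2-d\xi-\va\xi\cos\frac\te2\Big)=\la Pr,
$$
and symmetrically $2\la Q+\la dQ\eta-\frac12wQ\eta^2=\la Q\bar r$.
\end{proof}

\subsection{Step C: the sharp bounds}

\begin{biglem}\label{lem:C}
For all $\al,\be>-1$ and $T>0$, the bounds \eqref{main} hold with some $c,C>0$.
\end{biglem}

\begin{proof}
Take the Bessel profiles $\Phi=\Phi_a$ and $\Psi=\Phi_b$. By Lemma \ref{lem:bes}, $\EE_\Phi=\EE_\Psi=0$, and there is $M=M(\al,\be)$ bounding $|P|$, $z|P|$, $|Q|$ and $w|Q|$. By \eqref{rb},
$$
|\la Pr+\la Q\bar r|\le M+\tfrac12M\la d^2 .
$$
So there is $\mu=\mu(\al,\be)$ such that the right side of \eqref{id} is at most $\mu$ for $k=M/2$, and at least $-\mu$ for $k=-M/2$. Denote the two resulting functions by $U^+$ and $U^-$. Lemma \ref{lem:A} gives
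$$
e^{-\mu t}U^-(t,\te)\le G_t(\te,\va)\le e^{\mu t}U^+(t,\te).
$$

Let $t\le T$. For both values of $k$, \eqref{lam} gives $\la\simeq1/t$ and $e^{-\la d^2/2}\simeq e^{-d^2/(4t)}$. Moreover $\Phi_a(z)\simeq[z/(1+z)]^a$ and $\si_\te\simeq\te$. Hence
$$
\frac{\Phi_a(z)}{(2\si_\te\si_\va)^a}\simeq\Big(\frac\la{1+\la\te\va}\Big)^a\simeq(t+\te\va)^{-a},
$$
and likewise for the last factor in \eqref{U}. Thus $U^\pm\simeq\Xi_{1/2}\simeq\Xi_{2/\pi^2}$.
\end{proof}

\section{Explicit constants}\label{sec:const}

The kernel, the functions $\Xi_\kappa$ and the constants of Theorem \ref{thm:expl} are continuous in $\al,\be\ge-1/2$. We may therefore assume that $a,b>0$.

\subsection{Step D: the lower bound}

\begin{biglem}\label{lem:D}
For all $t>0$, one has $G_t(\te,\va)\ge(2\sqrt\pi\,3^s)^{-1}\,\Xi_{1/2}(t;\te,\va)$.
\end{biglem}

\begin{proof}
We use the profile for which equality holds in \eqref{amos},
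$$
\Phi(z)=e^{R-z}\Big(\frac z{a+R}\Big)^a,\qquad R=\sqrt{a^2+z^2},
$$
and the analogous profile $\Psi$ of order $b$. Differentiation gives
$$
P=R-z\in[0,a],\qquad \EE_\Phi=a-a^2/R\ge0 .
$$
So for $k=0$ every term on the right of \eqref{id} is non-negative. By Lemma \ref{lem:A}, $G_t(\te,\va)\ge U(t,\te)$ with $\la=1/(2t)$.

It remains to bound the profile. We have $\Gamma(a+1)\ge\int_a^\infty u^ae^{-u}\dd u\ge(a/e)^a$, that is, $\DD_\al\ge a/e$. Since $0\le P\le a$, the function $\Phi$ increases and $z^{-a}\Phi$ decreases. With $\rho=\sqrt{1+e^{-2}}\ge1$ we get
$$
\Phi(\DD_\al)^{1/a}\ge\Phi(a/e)^{1/a}=e^{-1-1/e}\,\frac{e^\rho}{1+\rho}\ge\frac{e^{-1/e}}2>\frac13 .
$$
The two monotonicity properties now give $\Phi(z)\ge3^{-a}[z/(\DD_\al\vee z)]^a$. As $z=\va\si_\te/t$,
$$
\frac{\Phi(z)}{(2\si_\te\si_\va)^a}\ge3^{-a}\Big(\frac{\va/(2\si_\va)}{\DD_\al t\vee\va\si_\te}\Big)^a\ge3^{-a}\Big[\DD_\al t\vee\frac{\te\va}2\Big]^{-a}.
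$$
The factor containing $\Psi$ is treated in the same way.
\end{proof}

\subsection{Step E: the upper bound}

\begin{biglem}\label{lem:E}
Let $t>0$ and $q=e^{\nu t/4}$. Then
$$
G_t(\te,\va)\le1.54\,\Big(\frac65\Big)^sq^{1/2}\,\big(q^{2a}\vee\gamma_aq^a\big)\big(q^{2b}\vee\gamma_bq^b\big)\,\Xi_{2/\pi^2}(t;\te,\va).
$$
\end{biglem}

\begin{proof}
Take the Bessel profiles and $k=\nu/4$. By \eqref{amos}, $P\le a$ and $2zP_+\le a^2-P_+^2$. So \eqref{rb} gives
$$
4\la Pr\le a^2-P_+^2+a\la d^2,\qquad\text{and likewise}\qquad 4\la Q\bar r\le b^2-Q_+^2+b\la d^2 .
$$
Since $a+b\le4k$, the terms with $\la d^2$ in \eqref{id} can be discarded, and
$$
4\,\frac{(L-\partial_t)U}U\le s^2+s+\nu+\Big[2s(P+Q)-P_+^2-Q_+^2-2PQ\Big].
$$
The bracket has partial derivatives $2(s-P_+-Q)$ and $2(s-P-Q_+)$, which are non-negative for $P\le a$, $Q\le b$. It is therefore at most its value $s^2$ at $(a,b)$. Since $2s^2+s+\nu=2\nu^2$, Lemma \ref{lem:A} yields
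\begin{equation}\label{sup}
G_t(\te,\va)\le e^{\nu^2t/2}\,U(t,\te)=q^{2a+2b+1}\,U(t,\te).
\end{equation}

By \eqref{lam}, $\la\le1/(2tq)$ and $e^{-\la d^2/2}\le e^{-d^2/(4t)}e^{(a+b)d^2/16}e^{\pi^2/32}$. The kernel is symmetric, so we may take the geometric mean of \eqref{sup} and the same bound with $\te$ and $\va$ interchanged. This gives
\begin{equation}\label{Y}
G_t(\te,\va)\le\frac{e^{\pi^2/32}q^{1/2}}{\sqrt{4\pi t}}\,e^{-d^2/(4t)}\,Y_a(\te,\va)\,Y_b(\bar\te,\bar\va),
\end{equation}
where
$$
Y_a(\te,\va)=\bigg(\frac{q^2e^{d^2/16}}{2\si_\te\si_\va}\bigg)^a\sqrt{\Phi_a(2\la\va\si_\te)\,\Phi_a(2\la\te\si_\va)} .
$$

To estimate $Y_a$, put
$$
\Theta=\frac\te{\pi\si_\te}\cdot\frac\va{\pi\si_\va}\cdot e^{d^2/16}.
$$
The second derivative of $\log(\te/\si_\te)$ is $1/(4\si_\te^2)-1/\te^2\ge0$. So $\log\Theta$ is convex on $[0,\pi]^2$ and is largest at a corner. The corner values of $\Theta$ are $4/\pi^2$, $1$ and $(2/\pi)e^{\pi^2/16}<1.18$. Thus $\Theta\le6/5$. The two bounds in \eqref{Phib} now give, respectively,
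$$
Y_a\le2\,(q^2\Theta)^a\Big(\frac{2\te\va}{\pi^2}\Big)^{-a},\qquad
Y_a\le2\gamma_a\Big(q\,\frac\pi4\sqrt\Theta\,e^{d^2/32}\Big)^a(\DD_\al t)^{-a}.
$$
Since $\frac\pi4\sqrt{6/5}\,e^{\pi^2/32}<1.18$, it follows that
$$
Y_a(\te,\va)\le2\Big(\frac65\Big)^a\big(q^{2a}\vee\gamma_aq^a\big)\Big[\DD_\al t\vee\frac{2\te\va}{\pi^2}\Big]^{-a}.
$$
Insert this and the corresponding bound for $Y_b$ into \eqref{Y}, and note that $2\pi^{-1/2}e^{\pi^2/32}<1.54$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:expl}]
The lower bound is Lemma \ref{lem:D}. For the upper bound let $t\le T$, and apply Lemma \ref{lem:E} and \eqref{wat}.

Put $X=\exp[((\nu T)\vee2)/4]$, so that $X\ge q$ and $X\ge e^{1/2}$. Then $q^{2a}\vee\gamma_aq^a\le\sqrt{8/5}\,X^{2a}$, and likewise for $b$. The constant in Lemma \ref{lem:E} is therefore at most $1.54\cdot\frac85\,(6/5)^sX^{2s+1/2}\le C'$.

Alternatively, $q^{2a}\vee\gamma_aq^a\le\sqrt{1+\pi a}\,q^{2a}$. Since $\sqrt{(1+\pi a)(1+\pi b)}\le1+\pi s/2$ and $q^{2s+1/2}\le e^{\nu^2T/2}$, the constant is also at most $C''$.
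\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first assertion is Lemma \ref{lem:C}. For the table we use Theorem \ref{thm:expl}. The value $1/c=2\sqrt\pi\,3^s<4\cdot3^s$ is valid for every $T$, and is smaller than each entry of the column $1/c$. For the upper constants we have, for all $s\ge0$,
\begin{align}
C'&=\tfrac52e^{1/4}\big(\tfrac65e\big)^s<\big(\tfrac{10}3\big)^{s+1}&&\text{if }T\le2/\nu,\label{u1}\\
C'&\le\tfrac52e\big(\tfrac65e^2\big)^s<7\cdot9^s&&\text{if }T\le4/(s+\tfrac14),\label{u2}\\
C''&\le\tfrac85\sqrt e\,\big(1+\tfrac\pi2s\big)\big(\tfrac65\big)^s<16\big(\tfrac85\big)^s&&\text{if }T\le1/\nu^2.\label{u3}
\end{align}
In \eqref{u3} we used $\frac85\sqrt e<\frac83$ and $1+\frac\pi2s\le6(1+s\log\frac43)\le6(\frac43)^s$.

Case (i) follows from \eqref{u1} and \eqref{u3}. In cases (ii) and (iii), the entries for $T_1$ follow from \eqref{u2}. Those for $T_2$ follow from \eqref{u1}, because $(s+1/4)^{-2}\le2/\nu$ when $s\ge1/2$. In case (iv) both thresholds are less than $2<2/\nu$, so \eqref{u1} gives $C'<(10/3)^{3/2}<7$.
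\end{proof}

\end{document}
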